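\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\df}{\textbf}

\title{Avoidance Coupling with Almost $n$ Walkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, to first order, how many random walks on the complete graph can be coupled so that, moving one at a time, they never meet. On $n$ vertices, with or without loops, $n-O(\sqrt n\log n)$ walks can be kept apart, and the coupling can be taken to be Markovian.
\end{abstract}

\section{Introduction}

Suppose that several walkers occupy distinct vertices of a graph and move one at a time, in a fixed cyclic order. Each must look like a simple random walk to an observer who watches her alone, yet none may ever step onto another. Angel, Holroyd, Martin, Wilson and Winkler \cite{AHMWW} called this an avoidance coupling. They asked how many walkers it can contain on the complete graph $K_n$, or on the graph $K_n^*$ that also has a loop at each vertex.

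In an application suggested by Feldheim \cite{F}, the walkers are radio transmitters hopping among $n$ frequencies. Each wants to be unpredictable to a nearby adversary, and their clocks do not allow simultaneous hops. The question is then what fraction of the spectrum can be in use.

The couplings of \cite{AHMWW} contain $\lfloor n/2\rfloor$ walkers when $n-1$ is a power of two, and $\Omega(n/\log n)$ walkers for general $n$. They are Markovian: a walker needs only the current configuration to decide on her move. Without the Markov property, $n/4$ walkers are possible for every $n$, as shown in \cite{AHMWW} for $K_n^*$ and by Feldheim \cite{F} for $K_n$. In the other direction, Bates and Sauermann \cite{BS} proved that there are at most $\lceil n-\log n\rceil$ walkers. The first open problem of \cite{AHMWW} asks whether linearly many walkers are always possible and whether there is an upper bound $cn$ with $c<1$, for general and for Markovian couplings. The upper bound and the Markovian lower bound are both recorded as open in \cite{BS}. For other graphs, see \cite{BP,I}.

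We show that no such upper bound holds. For every $n$ there is a Markovian avoidance coupling of $n-O(\sqrt n\log n)$ walkers, on $K_n$ and on $K_n^*$ (Theorem~\ref{main}). The maximum number of walkers is therefore asymptotic to $n$ in all four versions of the problem. We do not determine the second-order term.

The construction divides the vertices into about $\sqrt n/\log n$ pools. While a pool is in use, we plan the walkers' repeat visits to its vertices in advance and complete the plan by greedy coloring. This works only for a limited time, so each pool must regularly be emptied and started afresh. A random schedule empties every pool on time with high probability. We realize the remaining probability by letting a single walker at a time depart from the schedule. Finally, all the information that the coupling needs to remember is written into the configuration, in a way that no single walker can detect.

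Dividing the vertices into clusters is a device from \cite{AHMWW}, and random relabeling of the vertices is used in \cite{F}. We also borrow three standard tools: systematic sampling, the Gilbert--Varshamov argument for the existence of codes, and the use of Carath\'eodory's theorem to shrink a sample space, as in Koller and Megiddo \cite{KM}.

\section{Preliminaries}

Throughout, $G$ is either $K_n$ or $K_n^*$, with vertex set $\Z_n=\{0,\dots,n-1\}$, and $\log$ is the natural logarithm. A \df{random walk} on $G$ starts at a uniformly random vertex. At each step it moves to a uniformly random vertex, which must differ from the current one if $G=K_n$.

The walkers are numbered $0,\dots,k-1$, and $X_t^{(j)}$ is the position of walker $j$ in round $t\ge1$. Round $1$ is the initial configuration, and in each later round the walkers move in increasing order. They form an \df{avoidance coupling} if each sequence $(X_t^{(j)})_{t\ge1}$ is a random walk on $G$ and
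\begin{equation}\label{avoid}
X_t^{(i)}\ne X_t^{(j)}\quad\text{and}\quad X_{t+1}^{(i)}\ne X_t^{(j)}\qquad\text{for all $t$ and all $i<j$.}
\end{equation}
As in \cite{AHMWW}, the coupling is \df{Markovian} if the law of the next move, given the entire history, depends only on the current positions and on whose turn it is. In particular it may not depend on $t$.

We quote one result, which we need only when $k<\sqrt n$.

\begin{theorem}[{\cite[Theorem 7.1]{AHMWW}}]\label{old}
If $k\le n/(56\log_2 n)$, then $k$ walkers admit a Markovian avoidance coupling on $K_n$ and on $K_n^*$.
\end{theorem}

In the rest of this section and in Sections \ref{sec:pools} and~\ref{sec:within}, we assume that $n$ exceeds a suitable absolute constant and that
\begin{equation}\label{range}
k\ge\sqrt n,\qquad n-k\ge \frac{500\lambda n}{\sqrt k},\qquad\text{where }\lambda=\lceil20\log n\rceil .
\end{equation}
We use the parameters
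\[
a=\Bigl\lfloor\frac{\sqrt k}{100\lambda}\Bigr\rfloor,\qquad
m=\Bigl\lfloor\frac na\Bigr\rfloor,\qquad
b=\Bigl\lceil\frac{k}{2(a-3)}\Bigr\rceil,\qquad
L=a\lambda,\qquad q=12\lambda .
\]

\begin{lemma}\label{param}
We have $n^{1/5}\le a\le L\le\sqrt k/100$, $\ 4L\le m$, and $2b+13q^2\le m$.
\end{lemma}

\begin{proof}
Only the last inequality needs an argument. Since $2b\le k/a+4n/a^2+2$ and $m\ge n/a-1$, it is enough that $n-k\ge 4n/a+a(13q^2+3)$. The right side is at most $404\lambda n/\sqrt k+19\lambda\sqrt k$, so this follows from \eqref{range}.
\end{proof}

Partition the cycle $\Z_n$ into $a$ arcs, called \df{pools}, each with $m$ or $m+1$ vertices. Given a set $T$ of rounds, call a sequence of vertices $(x_t)_{t\in T}$ \df{legal} if either $G=K_n^*$, or $x_t\ne x_{t+1}$ whenever $t,t+1\in T$. A random walk gives equal probability to all legal sequences of a given length. It can therefore be generated in two stages. First choose its sequence of pools. Then, independently in each pool $P$, choose the successive positions uniformly from $P$, excluding the current vertex if $G=K_n$ and the walk was in $P$ in the preceding round. On a finite set of rounds, this second stage produces a uniformly random legal sequence in $P$. The next two sections couple the two stages in turn.

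\section{Assigning walkers to pools}\label{sec:pools}

Walkers $2p$ and $2p+1$ are \df{twins}, and together they form \df{pair} $p$. If $k$ is odd, the last pair is incomplete. For a walker $j$, write
\[
\lfloor j/2\rfloor=(a-3)\rho(j)+c(j),\qquad 0\le c(j)<a-3,\quad 0\le\rho(j)<b .
\]
We call $c(j)$ her \df{team} and $\rho(j)$ her \df{rank}. Rank is nondecreasing in $j$, and each team has at most one pair of each rank.

Divide the rounds into consecutive \df{blocks} of length $L$. A \df{plan} for a block assigns a pool to each walker in each of its rounds, and names at most one walker as the \df{rogue}. A round $\tau$ of the block is a \df{cut} for the pool $P$ if one of the following holds:
\begin{itemize}
\item no walker is assigned to $P$ in round $\tau$;
\item round $\tau+1$ is also in the block, and no walker except the rogue is assigned to $P$ in round $\tau$ or $\tau+1$.
\end{itemize}

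\begin{theorem}\label{plans}
The plans for successive blocks can be chosen as a time-homogeneous Markov chain with fewer than $n^{3L}$ states, so that the following hold.
\begin{enumerate}
\item[(i)] Each walker's sequence of pools is distributed as that of a random walk on $G$.
\item[(ii)] In every block, leaving aside the rogue, the walkers assigned to a given pool in a given round belong to one team, and no walker is assigned to the same pool more than $q$ times.
\item[(iii)] Every pool has a cut in every block.
\end{enumerate}
\end{theorem}

The plans will rotate a fixed arrangement of the teams around the cycle. Give walker $j$ the offset $\phi(j)=(m+1)c(j)$. She \df{follows} a sequence $r\in\Z_n^L$ if, in the $t$th round of the block, she is assigned to the pool containing $r_t+\phi(j)$.

The arc $\Gamma=\Z_n\setminus[0,(a-4)(m+1)]$ contains no offset. Since $am\le n<a(m+1)$ and $a\le m$, we have $3m\le|\Gamma|\le4m+2$. Offsets of different teams are at distance at least $m+1$ around the cycle, so walkers who follow the same sequence share a pool only if they are in the same team. Say that $P$ is \df{vacant} at $x$ if $P\subseteq x+\Gamma$. This holds for at least $2m$ values of $x$. If $P$ is vacant at $r_t$, then no follower of $r$ is assigned to $P$ in the $t$th round.

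Fix a vertex $x_0$, and let $\mu$ be the law of the next $L$ positions of a random walk now at $x_0$. We consider only sequences in the support of $\mu$. Call an arc of $m+1$ vertices a \df{window}. Whatever the earlier terms are, a given pool is vacant at the next term with probability at least $1/a$, and the next term lies in a given window with probability at most $2/a$. Also, any prescribed last term has probability at least $1/(2n)$, even given the first $L-2$ terms.

A sequence is \df{good} if every pool is vacant at some term and no window contains more than $q$ terms, counted with multiplicity. Otherwise it is \df{bad}. The number of terms in a window is dominated by a binomial variable with mean $2\lambda$. By the Chernoff bound, the probability that some window receives $11\lambda$ or more terms is at most
\begin{equation}\label{crowd}
n\,(2e/11)^{11\lambda}\le n^{-20}.
\end{equation}
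Hence $\mu(\text{bad})\le a(1-1/a)^L+n^{-20}\le n^{-18}$.

We cannot simply discard the bad sequences, since every walker must follow each of them with the correct probability. However, the walkers need not do so at the same time. Write $(r,j,s)$ for the plan in which walker $j$ is the rogue and follows $s$, while all other walkers follow $r$. For bad $s$, let $E_s$ be the set of good $r$ such that $r_L=s_L$ and, for every $j$, the plan $(r,j,s)$ has a cut for every pool.

\begin{lemma}\label{rare}
We have $\mu(E_s)>0$ for every bad $s$, and $\displaystyle\sum_{s\text{ bad}}\frac{\mu(s)}{\mu(E_s)}\le\frac1n$.
\end{lemma}

\begin{proof}
Suppose first that no window contains more than $L/2$ terms of $s$. For any $j$ and $P$, there are then at least $L/2$ rounds in which the rogue $j$ is not in $P$. If $P$ is vacant at $r_t$ in one of these rounds, that round is a cut. For $r$ drawn from $\mu$, this fails with probability at most $e^{-\lambda/2}\le n^{-10}$. A union bound over $j$ and $P$ gives
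\[
\mu(E_s)\ge\frac1{2n}-n^{-8}-n^{-18}\ge\frac1{4n}.
\]
These sequences therefore contribute at most $4n^{-17}$ to the sum.

The remaining sequences have total probability at most $n2^L(2/a)^{L/2}\le na^{-L/4}$. For these we ask that the $i$th pool be vacant at both $r_{2i-1}$ and $r_{2i}$, for $i=1,\dots,a$. This has probability at least $a^{-2a}$, and it gives every pool a cut whatever the rogue does. It also puts at most $10$ of the first $2a$ terms in any window $I$, because the arc $I+\Gamma$ contains at most five pools. Given these terms, the estimate \eqref{crowd} still applies to the later ones. So with conditional probability at least $1/(2n)-n^{-20}$, the sequence ends at $s_L$ and no window contains more than $11\lambda+10\le q$ terms. Thus $\mu(E_s)\ge a^{-2a}/(4n)$, and the contribution to the sum is at most $4n^2a^{2a-L/4}\le n^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plans}]
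For bad $s$ and $r\in E_s$, put $\alpha(r,s)=\mu(r)\mu(s)/\mu(E_s)$, and put $\alpha(r,s)=0$ otherwise. Choose each plan $(r,j,s)$ with probability $\alpha(r,s)$. For good $r$, choose the plan in which there is no rogue and everyone follows $r$ with probability
\[
\mu(r)-(k-1)\sum_s\alpha(r,s).
\]
This is nonnegative by Lemma~\ref{rare}. Since $\sum_r\alpha(r,s)=\mu(s)$ for bad $s$, the probabilities add up to
\[
k\mu(\text{bad})+\mu(\text{good})-(k-1)\mu(\text{bad})=1 .
\]
A given walker follows a bad sequence $s$ exactly when she is the rogue in some plan $(r,j,s)$, which has probability $\mu(s)$. She follows a good sequence $r$ when the plan uses $r$ and the rogue is absent or is one of the $k-1$ other walkers, which has probability $\mu(r)$. So the sequence she follows has law $\mu$.

For the first block, take $x_0$ uniformly at random. For each later block, take $x_0$ to be the last term of the preceding plan, which is the same for the rogue as for everyone else. The sequences followed by walker $j$ then concatenate to a random walk on $G$, and adding $\phi(j)$ preserves its law. This proves (i). Parts (ii) and (iii) follow from the definitions of goodness and of $E_s$. There are at most $n^L+kn^{2L}<n^{3L}$ plans.
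\end{proof}

\section{Avoidance within a pool}\label{sec:within}

We now choose the vertices. With the Markov property in mind, we arrange that the coupling remembers little and that most twins can trade places.

A \df{flexible coupling} is a time-homogeneous Markov chain $(\xi_t)_{t\ge1}$ with finitely many states, in which the state $\xi_t$ determines positions $W_t^{(0)},\dots,W_t^{(k-1)}$ and a set of complete pairs called \df{free}, subject to three conditions. To \df{exchange} a pair in a round means to swap the positions of its two twins in that round only.
\begin{enumerate}
\item[(F1)] The positions satisfy \eqref{avoid}, and still do so after any exchanges of free pairs.
\item[(F2)] Fix a walker and a deterministic set $S$ of rounds. If her pair is exchanged in exactly those rounds of $S$ in which it is free, then her trajectory is a random walk on $G$.
\item[(F3)] In each round, all but at most $k/100$ pairs are free.
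\end{enumerate}

\begin{theorem}\label{flex}
Under \eqref{range}, there is a flexible coupling of $k$ walkers on $G$ with at most $n^{27L}$ states.
\end{theorem}

Take the plans of Theorem~\ref{plans}. If walker $j$ is assigned to $P$ in round $t$, we call $(j,t)$ a \df{visit} to $P$. Let $\tau_e(P)$ be the first cut for $P$ in block $e$, and let $\tau_0(P)=0$. The visits to $P$ with $\tau_{e-1}(P)<t\le\tau_e(P)$ form an \df{epoch}. The $a$ epochs with a given value of $e$ form \df{generation} $e$, which lies within blocks $e-1$ and $e$. The rogues of these two blocks are \df{special} in generation $e$, and all other walkers are \df{ordinary}. By Theorem~\ref{plans}(ii), an ordinary walker has at most $2q$ visits in an epoch, and the ordinary visits of an epoch in any one round come from a single team.

By the definition of a cut, two visits to $P$ in consecutive rounds belong to the same epoch, with one possible exception: a rogue $j$ may visit $P$ both at a cut $\tau=\tau_{e-1}(P)$ and in round $\tau+1$. If this happens and $G=K_n$, we call the later epoch \df{linked}, and we add to it a \df{dummy} copy of the visit $(j,\tau)$. The dummy is treated like her other visits in the next two lemmas, which concern a single epoch in a pool $P$.

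\begin{lemma}\label{classes}
The visits of each walker can be randomly partitioned into \df{classes} so that:
\begin{enumerate}
\item[(i)] for each walker, the classes are distributed as the level sets of a uniformly random legal sequence in $P$ indexed by the rounds of her visits;
\item[(ii)] in each round at most $2q$ ordinary visits are \df{returns}, that is, are not the first in their class.
\end{enumerate}
\end{lemma}

\begin{proof}
Sample the partitions of the special walkers independently. Build those of the ordinary walkers round by round. If a walker has $c$ classes so far, then (i) prescribes that her next visit is a return with probability $c/|P|$ or $(c-1)/(|P|-1)$, and both are at most $2q/m$. A round has at most $2b\le m$ ordinary visits, so these probabilities have sum at most $2q$.

Lay half-open intervals of these lengths end to end, wrap them around a circle of circumference $1$, and choose a uniformly random point of the circle. The visits whose intervals cover the point are the returns, and there are at most $2q$ of them. Each return joins an earlier class of its walker, chosen with the conditional law prescribed by (i). Given the whole past of this procedure, each walker's partition is extended with the correct law.
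\end{proof}

Give the visit $(j,t)$ the \df{height} $tb+\rho(j)$, and call two visits \df{close} if their heights differ by at most $b$. The two visits compared in either part of \eqref{avoid} are close, because rank is nondecreasing. Close visits lie in the same round or in consecutive rounds.

\begin{lemma}\label{colors}
The classes can be colored with $|P|$ colors so that:
\begin{enumerate}
\item[(i)] distinct classes have distinct colors if they belong to the same walker, or to twins who are both ordinary;
\item[(ii)] distinct classes have distinct colors if a visit of one is close to a visit of the other;
\item[(iii)] in a linked epoch, the classes of $(j,\tau)$ and $(j,\tau+1)$ have colors that are used for no other class.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at most $4L\le m$ special classes. Give them distinct colors. Then color the ordinary classes greedily, in order of the heights of their first visits.

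Consider an ordinary class $B$ whose first visit has height $h$. Condition (i) forbids at most $4q$ colors, and (iii) forbids at most two. Condition (ii) forbids the color of each visit $v$ that is already colored and is close to a visit of $B$. If $v$ is the first visit of an ordinary class, then its height is at most $h$ by the order of coloring, and at least $h-b$ by closeness. At most two ordinary visits have any given height, so there are at most $2b+2$ such $v$. Otherwise $v$ is an ordinary return or a special visit. It lies in one of at most $6q$ rounds, each of which contains at most $2q+2$ such visits. In all, the number of forbidden colors is at most
\[
4q+2+(2b+2)+6q(2q+2)<2b+13q^2\le m,
\]
by Lemma~\ref{param}. So a color is available for $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flex}]
Condition on the plans. Independently in each epoch, choose classes and colors as in the two lemmas, and then choose an independent uniformly random bijection from the colors to $P$. This gives each visit a \df{tentative vertex}.

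In a linked epoch we make one correction. Let $x$ be the rogue's actual position in round $\tau$, which was decided in the previous generation. Let $w$ and $z$ be the tentative vertices of her dummy visit and of $(j,\tau+1)$. If $z=x$, we \df{repair} the epoch by interchanging $w$ and $z$ in all her visits in it. We then discard the dummy. The resulting positions are the $W_t^{(j)}$.

Declare a complete pair free in round $t$ if its two visits lie in the same epoch, both twins are ordinary there, and each of the two visits is a class by itself.

We check (F1). Twins have the same height, so exchanging free pairs preserves all three conditions of Lemma~\ref{colors}. Suppose that two visits compared in \eqref{avoid} are to the same pool. They belong to different walkers, so they lie in the same epoch. They are close, so they have different colors. A repair moves the rogue only between two vertices that nobody else uses in the epoch, so it creates no collision.

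Next we check (F2). Whether a pair is free does not depend on the bijections, so neither do the colors after the exchanges. By Lemma~\ref{colors}(i), the level sets of a walker's colors are still her classes. Hence her tentative vertices in each epoch form a uniformly random legal sequence, independently for different epochs.

It remains to consider a repair. Let $y$ be the rogue's tentative sequence without the dummy. It is uniform among legal sequences, and given $y$, the vertex $w$ is uniform in $P\setminus\{z\}$. Both are independent of the earlier generations. A legal sequence $y'$ with first term $y'_1\ne x$ can result in two ways: either $y=y'$, or $w=y'_1$ and $y$ is $y'$ with $x$ and $y'_1$ interchanged. The total probability is the same for every such $y'$. So, given the earlier generations, her sequence is uniform among legal sequences that do not start at $x$. Thus, given the plans, every walker chooses her vertices according to the second stage described in Section~2. With Theorem~\ref{plans}(i), this proves (F2).

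For (F3), an epoch has at most $2L\cdot2q$ ordinary returns, and hence at most that many ordinary classes with more than one visit. Each such class meets a given round at most once. A pair that is not free in a round of block $e$ has a visit in such a class, or is incomplete, or contains the rogue of block $e-1$, $e$ or $e+1$. The number of these pairs is at most
\[
4aLq+4=48a^2\lambda^2+4\le k/100 .
\]

We now reduce the amount of randomness. The \df{outcome} of a generation lists the tentative vertices of all its visits, including dummies, and says which of its visits belong to free pairs. Its law depends only on the plans of two blocks. The \df{record} of a pair is the part of the outcome that concerns that pair. A walker has at most $2L$ genuine visits and $a\le L$ dummy visits in a generation, so a record takes at most $n^{6L}2^{2L}\le n^{7L}$ values.

Associate with each outcome the vector of indicators of the events that a given pair has a given record. This vector has at most $kn^{7L}$ coordinates. By Carath\'eodory's theorem, its mean is a convex combination of the vectors of at most $kn^{7L}+1\le n^{8L}$ possible outcomes. So there is a law on those outcomes under which the record of each pair has its original distribution. Fix such a law for each choice of the two plans, and from now on draw the outcomes from these laws, independently given the plans. Conditions (F1) and (F3) survive because they hold for all possible outcomes. Condition (F2) survives because the trajectory in question, including its repairs, is a function of the plans and of the records of one pair.

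Finally, let $\Xi_e$ consist of the plans of blocks $e-1,e,e+1$, the outcomes of generations $e$ and $e+1$, and the sets of pools repaired in these two generations. Here rounds are numbered relative to block $e$, and block $0$ has an empty plan. Then $\Xi_e$ determines all positions and free pairs in block $e$. To pass to $\Xi_{e+1}$, we draw one new plan and one new outcome, and read off the new repairs using the positions in generation $e+1$. So $(\Xi_e)$ is a time-homogeneous Markov chain with at most $n^{9L}n^{16L}2^{2a}\le n^{26L}$ states. For $t$ in block $e$, let $\xi_t$ consist of $\Xi_e$ and the place of $t$ in the block. This chain has at most $n^{27L}$ states.
\end{proof}

\section{The Markov property}

The order in which two twins occupy their vertices carries one bit of information. We use these bits to store the hidden state of a flexible coupling.

\begin{theorem}\label{markov}
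If $k\ge100$ and there is a flexible coupling of $k$ walkers on $G$ with at most $e^{k/100}$ states, then there is a Markovian avoidance coupling of $k$ walkers on $G$.
\end{theorem}

\begin{proof}
Let $N=\lfloor k/4\rfloor$. To each state $\xi$ assign a word $u(\xi,0)\in\{0,1\}^N$, and let $u(\xi,1)$ be its complement. We can do this so that any two of the words $u(\xi,\ep)$ differ in more than $N/4$ places. Indeed, two independent uniform words differ in at most $N/4$ places with probability at most $e^{-N/8}$, by Hoeffding's inequality. So a random assignment fails with probability at most $2e^{k/50}e^{-N/8}<1$. We index the places by $0,\dots,N-1$.

Let $\ep_1,\ep_2,\dots$ be independent fair bits, independent of $(\xi_t)$. Then $\zeta_t=(\xi_t,\ep_t)$ is a time-homogeneous Markov chain. Define $X_t$ from $W_t$ by exchanging, where necessary, the free pairs $p<2N$ so that each of them satisfies
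\begin{equation}\label{write}
\mathbf 1\bigl[X_t^{(2p)}<X_t^{(2p+1)}\bigr]=u(\zeta_t)_{p\bmod N}.
\end{equation}
Here vertices are compared as integers in $\{0,\dots,n-1\}$. There are no collisions, by (F1).

A fixed pair $p<2N$ is exchanged in round $t$ exactly when it is free and the bit
\[
\beta_t=\ep_t+u(\xi_t,0)_{p\bmod N}+\mathbf 1\bigl[W_t^{(2p)}<W_t^{(2p+1)}\bigr]\pmod 2
\]
equals $1$. Because of the terms $\ep_t$, the sequence $(\beta_t)$ is independent of the whole chain $(\xi_t)$. Conditioning on $(\beta_t)$ and applying (F2), we see that each twin performs a random walk. The remaining walkers are never exchanged, and (F2) applies to them with $S$ empty. So $X$ is an avoidance coupling.

We can write $X_t^{(j)}=f_j(\zeta_t)$ for fixed functions $f_j$. By (F3), equation \eqref{write} fails for at most $k/100\le N/20$ pairs $p<2N$. Hence $\zeta_t$ can be decoded from the round-$t$ positions of walkers $0,\dots,2N-1$. It can also be decoded from those of walkers $2N,\dots,4N-1$.

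Suppose that walker $j$ is about to move in round $t\ge2$. If $j\ge2N$, the first group has already moved, so the current configuration determines $\zeta_t$ and hence her move. If $j<2N$, the second group has not yet moved, so the current configuration determines $\zeta_{t-1}$. Knowing the entire history is equivalent to knowing $\zeta_1,\dots,\zeta_{t-1}$ and the values $f_i(\zeta_t)$ for $i<j$. By the Markov property of $\zeta$, the conditional law of her move is that of $f_j(\zeta_t)$ given $\zeta_{t-1}$ and these values. All of them can be read from the current configuration, and the resulting rule does not depend on $t$.
\end{proof}

\section{Almost $n$ walkers for general $n$}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every $n\ge2$ and every $k$ with
\[
1\le k\le n-C\sqrt n\log n,
\]
there is a Markovian avoidance coupling of $k$ walkers on $K_n$, and also on $K_n^*$.
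\end{theorem}

\begin{proof}
By increasing $C$ we can make the statement vacuous for any bounded range of $n$, so we may assume that $n$ is large. If $k<\sqrt n$, apply Theorem~\ref{old}. Otherwise \eqref{range} holds. Indeed, for $\sqrt n\le k\le n/2$ we have
\[
500\lambda n/\sqrt k\le500\lambda n^{3/4}\le n/2\le n-k,
\]
while for $k>n/2$ and $C$ large enough we have
\[
500\lambda n/\sqrt k\le500\lambda\sqrt{2n}\le C\sqrt n\log n\le n-k .
\]
Theorem~\ref{flex} now gives a flexible coupling with at most $n^{27L}$ states. Since $L\le\sqrt k/100$ and $k\ge\sqrt n$, this number is at most $e^{k/100}$. Theorem~\ref{markov} completes the proof.
\end{proof}

Bates and Sauermann \cite[Theorem 1.2]{BS} proved that for $n\ge3$, an avoidance coupling on $K_n$ or $K_n^*$ has at most $\lceil n-\log n\rceil$ walkers. Combining the two bounds gives the following.

\begin{corollary}
Let $\kappa(n)$ be the largest number of walkers in an avoidance coupling on $K_n$, or on $K_n^*$, with or without the Markovian requirement. In each of the four cases, for $n\ge3$,
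\[
n-C\sqrt n\log n-1\le\kappa(n)\le\lceil n-\log n\rceil .
\]
In particular $\kappa(n)/n\to1$.
\end{corollary}

We also obtain a first-order answer to the last open problem of \cite{AHMWW}. A \df{1-avoidance coupling} consists of $k$ sequences, each i.i.d.\ Bernoulli$(p)$, updated in cyclic order so that no two ever hold the value $1$ at the same time. Let $p_k$ be the supremum of the $p$ for which one exists.

\begin{corollary}
As $k\to\infty$, we have $1/p_k=k+O(\sqrt k\log k)$.
\end{corollary}

\begin{proof}
At most one sequence equals $1$ in each round, so $p_k\le1/k$. Theorem~\ref{main} gives an avoidance coupling of $k$ walkers on $K_n^*$ for some $n=k+O(\sqrt k\log k)$. As observed in \cite[Lemma 5.2]{AHMWW}, the indicators of being at a fixed vertex form a 1-avoidance coupling with $p=1/n$.
\end{proof}

\section{Open Problems}

The results above leave the finer behavior of $\kappa(n)$ undecided.

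\begin{enumerate}
\item\textbf{The number of empty vertices.} What is the order of $n-\kappa(n)$? It lies between $\log n$ and $\sqrt n\log n$, up to constants. Our construction needs enough empty vertices to vacate a whole pool, and also a few spare vertices in every other pool. These two costs cannot both be of smaller order than $\sqrt n$, so a different idea is needed to pass that point. Is $n-\kappa(n)$ bounded by a power of $\log n$?

\item\textbf{The price of the Markov property.} Does $n-\kappa(n)$ have the same order for Markovian couplings as for general ones?

\item\textbf{1-avoidance.} Is $1/p_k=k+O(\log k)$? By \cite[Theorem 1.1]{BS}, the error term could not be smaller.

\item\textbf{Small graphs.} The constant in Theorem~\ref{main} is large. What is the least $n$ for which more than $2n/3$ walkers can be kept apart on $K_n$?
\end{enumerate}

\end{document}
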